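\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate]{label={\normalfont(\roman*)}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Homology of generalized distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przytycki and Putyra computed the multi-term homology of finite distributive
lattices. We extend their formula to all finite generalized distributive lattices,
with any number of operations, any integer scalars, and no assumption on units.
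The new terms come from the weighted homology of a finite flag complex.
We deduce closed formulas for distributive skew lattices and for spindles
satisfying $(x\star y)\star y=x\star y$. We also prove the three conjectures of
Przytycki and Putyra, on semi-lattices, commutative spindles and skew lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multi-term distributive homology \cite{Prz,PS} extends the rack homology of Fenn,
Rourke and Sanderson \cite{FRS} to sets with several mutually distributive
operations. Przytycki and Putyra determined it for finite distributive lattices
\cite[Theorem~5.11]{PP}.\footnote{Statements of \cite{PP} are numbered as in the
arXiv version.} They also introduced generalized distributive lattices and gave an
algorithm for those in which every operation has a right unit. Their computer
calculations showed that without units the algorithm fails and new torsion appears.
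Later work dealt with one-term homology of $f$-spindles \cite{CPP}, with one- and
two-term homology of shelves having a unit or a right fixed element \cite{CMP},
and with the degenerate part of homology \cite{PP2}. To our knowledge, the case
without units and the three conjectures of \cite{PP} have not been settled.

Our main result, Theorem~\ref{thm:main}, determines the integral homology, both
full and normalized, of every finite generalized distributive lattice for all scalars.
We work with one prime power $q$ at a time. If $q$ does not divide the scalar of
the trivial operation $x\vdash y=x$, the answer is a sum over certain retracts,
much as for a lattice. If it does, the answer in all degrees is given by a single
finite weighted flag complex. For a lattice this complex is a cone, which is why it
is invisible in \cite{PP}. In general it can have the homotopy type of any nonempty
finite polyhedron. Its appearance was suggested by the work of Margolis, Saliola
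and Steinberg \cite{MSS}, who expressed Ext groups of left regular bands through
order complexes, but the proof of the main theorem does not use their results.

In the second section we construct the retracts and the flag complex. In the third
we recall multi-term homology and set up the series in which the answer is
written. The fourth section reduces the problem to the initially normalized
complex, and the fifth contains the computation.

In the sixth section we derive closed formulas for spindles and skew lattices and
show that the weights cannot be ignored. There we also prove Conjectures 6.4, 6.6
and 6.9 of \cite{PP}. The first two hold with no finiteness assumption and are
proved by a separate subdivision argument.

\section{Distributive structures}

\subsection{Generalized distributive lattices}

A \emph{multispindle} is a nonempty set $X$ with operations $\star_1,\dots,\star_k$,
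$k\geqslant1$, such that $x\star_ix=x$ and
$(x\star_iy)\star_jw=(x\star_jw)\star_i(y\star_jw)$ for all $i,j$. If $k=1$, it
is a \emph{spindle}. Put $\rho_i^y(x)=x\star_iy$ and let $M$ be the monoid generated
by these maps and the constant maps $X\to X$. Every $m\in M$ is an endomorphism
of $X$, that is
\begin{equation}\label{eq:comm}
m\rho_i^y=\rho_i^{m(y)}m.
\end{equation}
We call $y$ a \emph{right unit} for $\star_i$ if $\rho^y_i=\id$, and a
\emph{right projector} if $\rho_i^y$ is constant.

\begin{definition}[\cite{PP}]
A multispindle is a \emph{generalized distributive lattice} if
$$
(x\star_iy)\star_iy=x\star_iy\qquad\text{and}\qquad
(x\star_iy)\star_jy=y\quad\text{for }i\neq j.
$$
\end{definition}

In the rest of this section $X$ is a finite generalized distributive lattice.
For $\rho=\rho_i^y$ and $m\in M$, equation \eqref{eq:comm} gives $\rho m=m'\rho$
with $m'\in M$. Since $\rho$ is idempotent,
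\begin{equation}\label{eq:lrb}
\rho m\rho=\rho m.
\end{equation}
Fix an enumeration $x_1,\dots,x_{|X|}$ of $X$. For a function
$\tau\colon X\to\{1,\dots,k\}$ put
$$
f_\tau=\rho^{x_1}_{\tau(x_1)}\cdots\rho^{x_{|X|}}_{\tau(x_{|X|})},\qquad
X_\tau=f_\tau(X),\qquad n_\tau=|X_\tau|.
$$

\begin{lemma}\label{lem:tau}\
\begin{enumerate}
\item The map $f_\tau$ is a retraction, and $n_\tau$ does not depend on the enumeration.
\item If $\tau\neq\tau'$, then $f_\tau f_{\tau'}$ is constant.
\item In $X_\tau$ the element $f_\tau(x)$ is a right unit for $\star_{\tau(x)}$ and a
right projector for the other operations.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:lrb}, $f_\tau\rho^x_{\tau(x)}=f_\tau$ for all $x$. Hence
$f_\tau f=f_\tau$ and $ff_\tau=f$ whenever $f$ is the product of the same factors in
any order, which gives (i). If $i=\tau(x)\neq\tau'(x)=j$, then $f_\tau f_{\tau'}$
contains a factor $\rho^x_im\rho^x_j=\rho^x_im\rho_i^x\rho^x_j$, which is constant.
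Finally, $\rho_{\tau(x)}^{f_\tau(x)}f_\tau=f_\tau\rho^x_{\tau(x)}=f_\tau$ by
\eqref{eq:comm}. So $f_\tau(x)$ is a right unit for $\star_{\tau(x)}$ in $X_\tau$, and
absorption makes it a projector for the other operations.
\end{proof}

\subsection{The flag complex}

Let $\emptyset\neq U\subset\{1,\dots,k\}$. For $v=(x,i)\in X\times U$ write
$\rho_v=\rho_i^x$, and let $M$ act on $X\times U$ through the first factor.

\begin{definition}
Two distinct elements $v,w\in X\times U$ are \emph{adjacent} if $\rho_v(w)=w$ or
$\rho_w(v)=v$. The simplices of the complex $\Delta_U$ are the sets of pairwise
adjacent elements, the empty set included.
\end{definition}

If $v$ and $w$ are adjacent, then $\rho_v$ and $\rho_w$ commute by \eqref{eq:comm}.
Thus every simplex $\sigma$ defines an idempotent
$\rho_\sigma=\prod_{v\in\sigma}\rho_v$, whose fixed points are the common fixed
points of its factors. In particular,
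\begin{equation}\label{eq:cone}
\text{if }\rho_\sigma(v)=v,\text{ then }\sigma\cup v\text{ is a simplex.}
\end{equation}

Given integers $b_1,\dots,b_k$, assign to $v=(x,i)$ the weight $b_v=b_i$. Let $W_U$
be the augmented oriented chain complex of $\Delta_U$, with the usual boundary
replaced by
$$
\iota(v_0\wedge\dots\wedge v_n)=\sum_{j=0}^n(-1)^jb_{v_j}\,
v_0\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_n.
$$
This is a weighted chain complex in the sense of Dawson \cite{Daw}. In the exterior
algebra on the vertices we have
\begin{equation}\label{eq:iota}
\iota(v\wedge\sigma)+v\wedge\iota\sigma=b_v\sigma.
\end{equation}

\section{Multi-term chain complexes}

\subsection{Homology of a multispindle}

Let $C_n(X)=\Z X^{n+1}$ for $n\geqslant0$. An operation $\star$ defines
$\partial^\star=\sum_i(-1)^id_i^\star$, where
$$
d_i^\star(x_0,\dots,x_n)=(x_0\star x_i,\dots,x_{i-1}\star x_i,x_{i+1},\dots,x_n).
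$$
As in \cite{PP}, we add to a multispindle the operations $x\vdash y=x$ and
$x\dashv y=y$. For integers $(a,b_1,\dots,b_k,d)$ with sum $\Sigma$, the
differential of $C(X)$ is
$$
\partial=a\,\partial^{\vdash}+b_1\partial^{\star_1}+\dots+b_k\partial^{\star_k}
+d\,\partial^{\dashv}.
$$
We write $d_i$ for the same combination of face maps, and $H(X)$ for homology.
The scalars are called $(a,b,d)$ if $k=1$ and $(a,b,c,d)$ if $k=2$. For $t\in X$,
the complex $C(t)$ of a point is a direct summand of $C(X)$, and the homology of
the quotient is denoted by $H(X,t)$. It does not depend on $t$. The
\emph{normalized} complex $C^N(X)$ is the quotient of $C(X)$ by the span of sequences
with two equal neighbours. We write $\Z_g=\Z/g\Z$, so that $\Z_0=\Z$.

\subsection{Bockstein series}

From now on $q>1$ is a power of a prime $p$. A complex has \emph{finite type} if it
is bounded below and consists of finitely generated free modules over $R=\Z$ or
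over the localization $R=\Z_{(p)}$. For such a complex put
$$
\beta_q(P)=\sum_n\dim_{\Z_p}\Big(\tfrac qp\,H_n(P\otimes\Z_q)\Big)z^n .
$$
This is the Poincar\'e series of a page of the classical Bockstein spectral
sequence, which was applied to weighted homology in \cite{RWW}. It depends only on
$P\otimes\Z_q$.

\begin{lemma}\label{lem:beta}\
\begin{enumerate}
\item The series $\beta_q(P)$ depends only on $H(P)$. It is additive on direct sums
and multiplicative on tensor products.
\item The multiplicity of $\Z_q$ in the primary decomposition of $H_n(P)$ is the
coefficient of $z^n$ in $(\beta_q(P)-\beta_{pq}(P))/(1+z)$. The rank of $H_n(P)$ is
the coefficient of $z^n$ in $\beta_q(P)$ for all large powers $q$ of $p$.
\item If $q$ divides $\partial$, then $\beta_q(P)=\sum_n(\rk P_n)z^n$. If $q\nmid g$,
then $\beta_q(P,g\partial)=\beta_{q/\gcd(q,g)}(P,\partial)$.
\item If $q\nmid\lambda$ and $\lambda\id_P$ is null-homotopic, then $\beta_q(P)=0$.
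\end{enumerate}
\end{lemma}
\begin{proof}
The complex $P$ is a direct sum of copies of $R$, placed in some degree $n$, and of
complexes $R\xrightarrow{m}R$ with $m\neq0$, placed in degrees $n+1$ and $n$. The
former contribute $z^n$. The latter contribute $z^n(1+z)$ if $q\mid m$, and $0$
otherwise. This gives (i)--(iii). For (iv), note that $q/p$ is a multiple of
$\lambda$ in $\Z_q$.
\end{proof}

By (ii), the series $\beta_q$ for all $q$ determine integral homology. A quotient
with $\beta_q=0$ cannot in general be discarded from an exact sequence, so we need
a criterion that produces a direct sum.

\begin{lemma}\label{lem:split}
Let $P$ be a complex of finite type over $\Z_{(p)}$ with a subcomplex $P'$, and let
$P=P'\oplus\bigoplus_\gamma P_\gamma$ as a graded module. Assign to each $\gamma$ a
height $|\gamma|\in\mathbb N$ and a scalar $\lambda_\gamma$ not divisible by $q$.
Suppose that a map $s\colon P\to P$ of degree one vanishes on $P'$, and that
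$\phi=\partial s+s\partial$ satisfies
$$
\phi(w)\in\lambda_\gamma\Big(w+P'+\sum_{|\gamma'|<|\gamma|}P_{\gamma'}\Big)
\qquad\text{for all }w\in P_\gamma .
$$
Then $\beta_q(P)=\beta_q(P')$.
\end{lemma}
\begin{proof}
Let $u$ be the identity on $P'$ and $\phi/\lambda_\gamma$ on $P_\gamma$. This map
is unitriangular, so $P=P'\oplus Q$ with $Q=u(\bigoplus P_\gamma)$. Every
$\lambda_\gamma$ divides $\mu=q/p$ in $\Z_{(p)}$ and $\phi(P')=0$. Hence
$$
\mu Q\subset\phi(P)=\phi(Q)\subset Q.
$$
Since $\phi(P)$ is a subcomplex and $P/Q$ is torsion-free, $Q$ is a subcomplex. By
comparing ranks, $\phi|_Q$ is injective, so $\psi=(\phi|_Q)^{-1}\mu$ is a well-defined
chain map $Q\to Q$. The map $\phi$ is null-homotopic on the summand $Q$, and therefore
so is $\phi\psi=\mu\id_Q$. Thus $\beta_q(Q)=0$.
\end{proof}

\section{Decompositions of a chain complex}

In this section $X$ is any multispindle.

\subsection{The initially normalized complex}

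Let $V=\Z X$, let $\widetilde V\subset V$ be the kernel of the augmentation, and put
$E_n(X)=\widetilde V\otimes V^{\otimes n}\subset C_n(X)$. The face $d_0$ vanishes on
$E=E(X)$ and the other faces preserve it, so $E$ is a subcomplex. The monoid $M$ acts
diagonally on $E$ by chain maps, and constant maps act by zero.

We use the homotopies $h_x(x_0,\dots,x_n)=(-1)^{n+1}(x_0,\dots,x_n,x)$ of \cite{PP}.
We have $E_{n+1}=\bigoplus_xh_xE_n$, and on $E$
\begin{equation}\label{eq:h}
mh_x=h_{m(x)}m,\qquad\qquad
\partial h_x+h_x\partial=\theta_x:=a+\sum_{i=1}^kb_i\rho_i^x .
\end{equation}
The second formula determines $\partial$ on $E$ by induction on the degree. In
particular, $E$ does not depend on $d$. The next proposition refines
\cite[Corollary~4.7 and Proposition~5.2]{PP}.

\begin{proposition}\label{prop:tensor}
For $t\in X$ there is an isomorphism of complexes
$$
C(X)\cong C(t)\oplus\big(C(t)\otimes E(X)\big),
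$$
natural for homomorphisms preserving $t$.
\end{proposition}
\begin{proof}
Let $s_0$ repeat the first entry of a sequence. For $n>0$, deleting the first entry
is a left inverse of $s_0$ with kernel $E_n$, so $C_n=E_n\oplus s_0C_{n-1}$. Also
$C_0=E_0\oplus\Z t$. Hence $C(X)=C(t)\oplus\bigoplus_{j\geqslant0}s_0^jE$. Let
$w\in E$ and $j\geqslant1$. The faces $d_0,\dots,d_j$ send $s_0^jw$ to
$\Sigma s_0^{j-1}w$, and $d_{j+i}s_0^j=s_0^jd_i$ for $i\geqslant1$. Therefore
$$
\partial s_0^jw=\tfrac12\big(1+(-1)^j\big)\Sigma\,s_0^{j-1}w+(-1)^js_0^j\partial w,
$$
which is the differential of $C(t)\otimes E$.
\end{proof}

In the notation of \cite{PP}, $E\cong(C/\mathcal F^0)(X,t)$, and the summands with
$j\geqslant1$ form $\mathcal F^0(X,t)$. We obtain
\begin{equation}\label{eq:full}
H_n(X,t)\cong\begin{cases}
\bigoplus_{j\geqslant0}H_{n-j}(E),&\Sigma=0,\\
H_n(E)\oplus\bigoplus_{j>0\text{ odd}}H_{n-j}(E\otimes\Z_\Sigma),&\Sigma\neq0.
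\end{cases}
\end{equation}

\subsection{The normalized complex}

Let $\bar E$ be the image of $E$ in $C^N(X)$, so that $C^N(X)=\Z t\oplus\bar E$.
The action of $M$, the maps $h_x$, the formulas \eqref{eq:h} and the decomposition by
the last entry all descend to $\bar E$. We need a variant of the splitting of
\cite{LN,NP} that preserves the last entry.

\begin{lemma}\label{lem:alpha}
The formula $\alpha(x_0,\dots,x_n)=(x_0-x_1,\dots,x_{n-1}-x_n,x_n)$, read
multilinearly, defines an $M$-equivariant chain section $\bar E\to E$ of the projection.
\end{lemma}
\begin{proof}
The map $\alpha$ kills degenerate sequences, equals the identity modulo such
sequences, and takes values in $E$ in positive degrees. It remains to show that it
commutes with each $\partial^\star$. Put $u_i=x_i-x_{i+1}$ for $i<n$, $u_n=x_n$, and
$$
A_i=\big((u_0,\dots,u_{i-1})\star x_i,\,u_{i+1},\dots,u_n\big),\qquad
A'_i=\big((u_0,\dots,u_{i-1})\star x_{i+1},\,u_{i+1},\dots,u_n\big),
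$$
with $A'_{-1}=A'_n=0$. On the sequence $(x_0,\dots,x_n)$ we have
$d^\star_i\alpha=A_i-A'_i$. The equality $x_{i-1}\star x_i=u_{i-1}\star x_i+x_i$ gives
$\alpha d_i^\star=A_i+A'_{i-1}$. The two alternating sums agree.
\end{proof}

\section{Computation of multi-term homology}

\subsection{The formula}

\begin{theorem}\label{thm:main}
Let $(X,\star_1,\dots,\star_k)$ be a finite generalized distributive lattice and let
$(a,b_1,\dots,b_k,d)$ be any integers. For a prime power $q$ put
$T=\{i: q\mid a+b_i\}$ and $U=\{i: q\nmid b_i\}$. Then
$$
\beta_q(E(X))=\begin{cases}
\displaystyle\sum_{\tau\colon X\to T}\frac{n_\tau-1}{1-n_\tau z},&q\nmid a,\\[16pt]
\displaystyle\frac{\beta_q(W_U)}{1-|X|z},&q\mid a,\ U\neq\emptyset,\\[12pt]
\displaystyle\frac{|X|-1}{1-|X|z},&q\mid a,\ U=\emptyset.
\end{cases}
$$
The same formula gives $\beta_q(\bar E(X))$ after each factor $\frac1{1-mz}$ is
replaced by $\frac{1+z}{1-(m-1)z}$.
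\end{theorem}

Here $\beta_q(W_U)$ is a polynomial, read off from the homology of a finite complex.
By Lemma~\ref{lem:beta}(ii) and \eqref{eq:full}, the theorem gives the groups $H_n(X)$
and $H^N_n(X)$ for every $n$.

The ranks of $E$ and $\bar E$ have generating series
$$
\frac{|X|-1}{1-|X|z}\qquad\text{and}\qquad\frac{(|X|-1)(1+z)}{1-(|X|-1)z}.
$$
In the third case $q$ divides $\partial$ on $E$, so this case follows from
Lemma~\ref{lem:beta}(iii). For the other two, note that
$\rho_1^x,\dots,\rho_k^x$ act on $E$ as orthogonal idempotents, because constant maps
act by zero. The complementary idempotent $\epsilon^x=1-\sum_i\rho_i^x$ satisfies
\begin{equation}\label{eq:eps}
m\epsilon^x=\epsilon^{m(x)}m,\qquad\qquad
\theta_x=a\epsilon^x+\sum_i(a+b_i)\rho_i^x.
\end{equation}
All these idempotents commute with $h_x$, since $x\star_ix=x$.

\subsection{Computation when \texorpdfstring{$q$}{q} does not divide
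\texorpdfstring{$a$}{a}}

We apply the idea of \cite[Lemma~5.10]{PP} to the vector space
$\mathcal B=\frac qpH(E\otimes\Z_q)$, where no units are needed. The map
$a\epsilon^x=\theta_x\epsilon^x$ is null-homotopic and $q\nmid a$, so $\epsilon^x$
vanishes on $\mathcal B$. Multiplying the equalities $\sum_i\rho_i^x=1$ over all
$x\in X$ gives $\sum_\tau f_\tau=1$ on $\mathcal B$. By Lemma~\ref{lem:tau}, the
$f_\tau$ are orthogonal idempotents on $E$ with images $E(X_\tau)$. Therefore
$$
\beta_q(E(X))=\sum_{\tau\colon X\to\{1,\dots,k\}}\beta_q(E(X_\tau)).
$$
By Lemma~\ref{lem:tau}(iii), $\theta_{f_\tau(x)}$ acts on $E(X_\tau)$ as the scalar
$a+b_{\tau(x)}$. If some $\tau(x)$ is not in $T$, then $\beta_q(E(X_\tau))=0$ by
Lemma~\ref{lem:beta}(iv). Otherwise \eqref{eq:h} shows that $q$ divides the
differential of $E(X_\tau)$, and $\beta_q$ is the series of ranks. The same argument
applies to $\bar E$. This proves the first case of Theorem~\ref{thm:main}.

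\subsection{Computation when \texorpdfstring{$q$}{q} divides \texorpdfstring{$a$}{a}}

Assume $U\neq\emptyset$. Only the residues of the scalars modulo $q$ matter, so we
may set $a=0$ and forget the operations outside $U$. Thus no $b_i$ is divisible by
$q$. We tensor all complexes with $R=\Z_{(p)}$.

Let $P$ be a complex of finite type on which $M$ acts by chain maps. Put
$$
K(P)=\bigoplus_{\sigma\in\Delta_U}\sigma\otimes\rho_\sigma P,\qquad
\partial(\sigma\otimes w)=\iota\sigma\otimes w+(-1)^{|\sigma|}\sigma\otimes\partial w,
$$
where $\sigma$ is oriented and its degree $|\sigma|$ is the number of its vertices.
This makes sense because $\rho_\sigma P\subset\rho_{\sigma'}P$ for
$\sigma'\subset\sigma$. The empty simplex gives a subcomplex $P\subset K(P)$.

Call $P$ \emph{tame} if for every vertex $v$ there is a homotopy $\eta_v$ with
$\partial\eta_v+\eta_v\partial=b_v\rho_v$. Equivariant retracts of tame complexes are
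tame. By \eqref{eq:h} and \eqref{eq:eps}, both $E$ and $\bar E$ are tame, with
$\eta_v=h_x\rho_v$ for $v=(x,i)$. We shall compute $\beta_q(K(E))$ in two ways.

\begin{lemma}\label{lem:tame}
If $P$ is tame, then $\beta_q(K(P))=\beta_q(P)$.
\end{lemma}
\begin{proof}
In each nonempty simplex $\sigma$ choose a vertex $v$ whose weight has the least
$p$-adic valuation. For $w\in\rho_\sigma P$ put
$s(\sigma\otimes w)=(-1)^{|\sigma|}\sigma\otimes\rho_\sigma\eta_vw$, and let $s=0$ on
$P$. Then
$$
(\partial s+s\partial)(\sigma\otimes w)=b_v\,\sigma\otimes w
+(-1)^{|\sigma|}\iota\sigma\otimes\rho_\sigma\eta_vw+s(\iota\sigma\otimes w).
$$
The last two terms involve smaller simplices, and they are divisible by $b_v$ because
$\iota\sigma$ is. Apply Lemma~\ref{lem:split} with $|\sigma|$ as the height.
\end{proof}

Put $D_x=h_x\epsilon^xE$ and $D=\bigoplus_xD_x$, and define $\bar D_x,\bar D\subset\bar E$
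likewise. Since $a=0$, we have $\partial h_x\epsilon^x=-h_x\epsilon^x\partial$. Hence
$D$ and $\bar D$ are subcomplexes, and they are $M$-invariant by \eqref{eq:h} and
\eqref{eq:eps}. We regard $\widetilde V=E_0=\bar E_0$ as a subcomplex in degree zero.

\begin{lemma}\label{lem:last}
We have $\beta_q(K(E))=\beta_q(K(\widetilde V))+\beta_q(K(D))$, and likewise for
$\bar E$ and $\bar D$.
\end{lemma}
\begin{proof}
Throughout the proof $v=(x,i)$. As a graded module,
$E=\widetilde V\oplus D\oplus\bigoplus_vh_x\rho_vE$. An element $m\in M$ sends
$h_x\rho_vw$ to $h_{m(x)}\rho_{m(v)}mw$. Taking $m=\rho_\sigma$ and using
\eqref{eq:cone}, we get
$$
K(E)=K(\widetilde V\oplus D)\oplus\bigoplus_{\sigma,v:\ \rho_\sigma(v)=v}
\sigma\otimes h_x\rho_{\sigma\cup v}E.
$$
Let $s=0$ on $K(\widetilde V\oplus D)$. On the summand indexed by $(\sigma,v)$ put
$$
s(\sigma\otimes h_xw)=(v\wedge\sigma)\otimes h_xw,\qquad w\in\rho_{\sigma\cup v}E.
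$$
This lies in $K(E)$, because $\rho_v$ commutes with $h_x$. We have
$\partial h_xw=b_vw-h_x\partial w$, and \eqref{eq:iota} yields
$$
(\partial s+s\partial)(\sigma\otimes h_xw)=b_v\Big(\sigma\otimes h_xw+
(-1)^{|\sigma|}\big(s(\sigma\otimes w)-(v\wedge\sigma)\otimes w\big)\Big).
$$
In the last two terms the second tensor factor has lower degree than $h_xw$.
Decompose the summands by this degree, take it as the height, and apply
Lemma~\ref{lem:split}. The proof for $\bar E$ is the same.
\end{proof}

\begin{lemma}\label{lem:D}
The complexes $D$ and $\bar D$ are tame, and
$$
\beta_q(D)=|X|z\,\beta_q(E),\qquad\qquad
\beta_q(\bar D)=\frac{|X|z}{1+z}\,\beta_q(\bar E).
$$
\end{lemma}
\begin{proof}
Give $\bigoplus_xh_xE$ the new differential $h_xw\mapsto-h_x\partial w$. This complex
is tame, with homotopies $h_xw\mapsto-h_{\rho_v(x)}\eta_vw$. The map
$h_xw\mapsto h_x\epsilon^xw$ is an equivariant chain retraction of it onto $D$, so $D$
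is tame. Next, $b_i\id$ is null-homotopic on the summand $\rho_i^xE$, so
$\beta_q(\epsilon^xE)=\beta_q(E)$. As $D_x$ is $\epsilon^xE$ shifted by one, the first
formula follows.

The section $\alpha$ of Lemma~\ref{lem:alpha} preserves the last entry and commutes
with $\epsilon^x$, so it maps $\bar D_x$ into $D_x$. Thus $\bar D$ is an equivariant
retract of $D$ and is tame. The kernel of $h_x$ on $\bar E$ is $h_x\bar E$, which
gives an exact sequence
$$
0\longrightarrow\bar D_x\longrightarrow\epsilon^x\bar E
\xrightarrow{\ h_x\ }\bar D_x\longrightarrow0,
$$
where $h_x$ has degree one and anticommutes with $\partial$. The sequence is split by
the composition of $\alpha$, the inverse of $h_x\colon\epsilon^xE\to D_x$, and the
projection to $\bar E$. Hence
$\beta_q(\bar E)=\beta_q(\epsilon^x\bar E)=(1+z^{-1})\beta_q(\bar D_x)$.
\end{proof}

\begin{lemma}\label{lem:W}
We have $\beta_q(K(\widetilde V))=\beta_q(W_U)$.
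\end{lemma}
\begin{proof}
Let $M$ act trivially on $R$. There is an exact sequence
$$
0\longrightarrow K(\widetilde V)\longrightarrow K(V)\longrightarrow K(R)
\longrightarrow0,
$$
and $K(R)$ is $W_U$ shifted up by one. Choose $i$ such that $b_i$ has the least
valuation, and divide all three differentials by $b_i$. The middle complex has a basis
of elements $\sigma\otimes x$ with $\rho_\sigma(x)=x$. By \eqref{eq:cone} and
\eqref{eq:iota}, it is now contracted by
$\sigma\otimes x\mapsto((x,i)\wedge\sigma)\otimes x$. So $K(\widetilde V)$ and $W_U$,
with the divided differentials, have the same homology. Since $q\nmid b_i$, the claim
follows from Lemma~\ref{lem:beta}(i) and (iii).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The four lemmas give
$$
\beta_q(E)=\beta_q(K(E))=\beta_q(W_U)+\beta_q(D)=\beta_q(W_U)+|X|z\,\beta_q(E).
$$
In the same way, $\beta_q(\bar E)=\beta_q(W_U)+\frac{|X|z}{1+z}\beta_q(\bar E)$.
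Solving these equations gives the second case.
\end{proof}

\section{Odds and ends}

\subsection{Spindles and skew lattices}

In two families the weights disappear from the answer. We state the results for
coprime scalars. This loses nothing, as multiplying $a$ and all $b_i$ by $g$ replaces
each elementary summand $\Z\xrightarrow{m}\Z$ of $E$ by $\Z\xrightarrow{gm}\Z$; see
\cite[Lemma~5.3]{PP}. Put
$$
r^g_{n,m}=\frac{m^{n+1}+(-1)^n}{m+1}\quad\text{for }g\neq0,\qquad\qquad r^0_{n,m}=m^n .
$$
Let $G(g,m)$ be a complex of finite type whose $n$-th homology group is
$\Z_g^{r^g_{n,m}}$ for $n\geqslant0$. Then $\beta_q(G(g,m))$ equals $1/(1-mz)$ if
$q\mid g$, and $0$ otherwise.

\begin{corollary}\label{cor:spindle}
Let $X$ be a finite spindle with $(x\star y)\star y=x\star y$. Put
$\Delta=\Delta_{\{1\}}$, and let $\nu=n_\tau$ for the unique function $\tau$. If
$\gcd(a,b)=1$, then
$$
H_n(E(X))\cong\Z_{a+b}^{(\nu-1)r^{a+b}_{n,\nu}}\oplus
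\bigoplus_{j=0}^n\widetilde H_j(\Delta;\Z_a)^{r^a_{n-j,|X|}}.
$$
\end{corollary}
\begin{proof}
If $q\mid a$, then $p$ divides neither $b$ nor $a+b$, and
$\beta_q(W_{\{1\}})=\beta_q(\widetilde C(\Delta))$. By Theorem~\ref{thm:main}, the
complexes $E$ and
$G(a+b,\nu)^{\nu-1}\oplus\big(\widetilde C(\Delta)\otimes G(a,|X|)\big)$ have the same
series $\beta_q$ for all $q$.
\end{proof}

For the one-term differential $\partial^\star$ this says that augmented homology
satisfies
$$
\widetilde H^\star_{n+1}(X)\cong\widetilde H^\star_n(X)^{|X|}\oplus
\widetilde H_{n+1}(\Delta).
$$
So these spindles have the exponential growth conjectured in \cite{PS}.

Examples come from \emph{left regular bands}, the semigroups satisfying $xx=x$ and
$xyx=xy$. With $x\star y=yx$, the complex $\Delta$ is the order complex of the partial
order $x\leqslant y\iff yx=x$. For the free partially commutative left regular band
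of a finite graph, with its identity removed, this complex is homotopy equivalent to
the clique complex of the graph \cite{MSS}. Hence every nonempty finite polyhedron
occurs as $\Delta$ up to homotopy.

Now let $L$ be a distributive skew lattice; see \cite{Lee} and \cite[Section~6.2]{PP}.
The operations
$$
x\star_1y=y\vee x\vee y,\qquad\qquad x\star_2y=y\wedge x\wedge y
$$
make $L$ a generalized distributive lattice, and the maps $\rho_i^y$ are skew lattice
endomorphisms. In the natural partial order, $x\star_1y=x$ means $y\leqslant x$, and
$x\star_2y=x$ means $x\leqslant y$. Write $\Delta(L)$ for the order complex and $L'$
for the largest lattice quotient of $L$.

\begin{theorem}\label{thm:skew}
Let $L$ be a finite distributive skew lattice, and let $J$ be the number of
non-minimal join-irreducible elements of $L'$. If $\gcd(a,b,c)=1$ and
$g=\gcd(a+b,a+c)$, then
$$
H_n(E(L))\cong\Z_g^{Jr^g_{n,2}}\oplus
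\bigoplus_{j=0}^n\widetilde H_j(\Delta(L);\Z_a)^{r^a_{n-j,|L|}}.
$$
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tau}(iii), $f_\tau(x)$ is the least element of $L_\tau$ if
$\tau(x)=1$, and the greatest if $\tau(x)=2$. So $n_\tau\leqslant2$. If $n_\tau=2$, then
$\tau$ is a homomorphism onto the lattice $\{1<2\}$. Conversely, every such
homomorphism satisfies $\tau\rho^x_{\tau(x)}=\tau$, hence $\tau f_\tau=\tau$ and
$n_\tau=2$. These homomorphisms factor through the distributive lattice $L'$, so there
are $J$ of them. Therefore $\beta_q(E)=J\beta_q(G(g,2))$ when $q\nmid a$.

If $q\mid a$, then $q\nmid g$, and by duality we may assume $p\nmid b$. We have
$\Delta_{\{1\}}=\Delta(L)$, and $\Delta_{\{1,2\}}$ is the order complex of
$L\times\{1<2\}$. Filter $W_{\{1,2\}}/W_{\{1\}}$ by the number of vertices in
$L\times\{2\}$. The associated graded complex has one summand for each nonempty chain
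$\sigma$ in $L$. Up to a shift, this summand is the augmented chain complex of the
poset $\{x:x\leqslant\min\sigma\}$, with differential multiplied by $b$. The poset has
a greatest element, so the summand is acyclic over $\Z_{(p)}$. Thus
$\beta_q(W_U)=\beta_q(\widetilde C(\Delta(L)))$ for both possible sets $U$.

It follows that $E$ has the same series as
$G(g,2)^J\oplus\big(\widetilde C(\Delta(L))\otimes G(a,|L|)\big)$.
\end{proof}

For a lattice, $\Delta(L)$ is a cone and we recover \cite[Theorem~5.11]{PP}. The next
corollary is \cite[Conjecture~6.9]{PP}. Distributivity is implicit there, being used to
define the complex.

\begin{corollary}
If a finite distributive skew lattice $L$ has a least or a greatest element, then for
all scalars $H_n(L)$ is the direct sum of $H_n(L')$ and copies of $\Z_{\gcd(a,b,c)}$ and
$\Z_{\gcd(a,b,c,d)}$.
\end{corollary}
\begin{proof}
Let $g_3=\gcd(a,b,c)$ and suppose $g_3\neq0$. As $\Delta(L)$ is a cone, $E(L)$ and
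$E(L')$ have the same homology after their differentials are divided by $g_3$.
Comparing ranks, we see that $E(L)$ is isomorphic to the sum of $E(L')$ and
$$
(|L|-1)r^1_{n,|L|}-(|L'|-1)r^1_{n,|L'|}\geqslant0
$$
copies of $\Z\xrightarrow{g_3}\Z$ in degrees $n+1$ and $n$, for each $n$. If $g_3=0$,
the differentials vanish and the extra summands are copies of $\Z$. Now apply
Proposition~\ref{prop:tensor} and the equality $\gcd(g_3,\Sigma)=\gcd(a,b,c,d)$.
\end{proof}

\subsection{The role of the weights}

Let $X=\{0,1\}^2$ with $x\star_1y=(x_1,y_2)$ and $x\star_2y=(y_1,x_2)$, and take the
scalars $(4,5,2,0)$. This is the second example in the last table of
\cite{PP}.\footnote{The first example of that table appears to be misprinted in the
arXiv version: there $(2\star_23)\star_21\neq(2\star_21)\star_2(3\star_21)$.}
The two constant functions $\tau$ have $n_\tau=2$, and all others have $n_\tau=1$. The
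complex $\Delta_{\{1\}}$ consists of two disjoint edges. For $q=4$ we use
Lemma~\ref{lem:W}. Apart from four summands $R\xrightarrow{b_i}R$, the complex
$K(\widetilde V)$ is the map $R^4\to\widetilde V$ given by the boundaries of the sides
of the square, two parallel sides multiplied by $5$ and the other two by $2$. Its
kernel is $R$ and its cokernel is $\Z_2$. So the nonzero series of $E$ are
$$
\beta_2=\frac1{1-4z},\qquad\beta_4=\frac z{1-4z},\qquad
\beta_3=\frac2{1-2z},\qquad\beta_9=\frac1{1-2z}.
$$
They reproduce all four groups found by computer in \cite{PP}, for instance
$H_3(E)=\Z_2^{38}\oplus\Z_4^{13}\oplus\Z_3^5\oplus\Z_9^5$.

For lattices and skew lattices the scalars enter homology only through greatest common
divisors of linear forms. This fails for generalized lattices.

\begin{proposition}
For every $n\geqslant1$ there is a finite generalized distributive lattice $X$ with two
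operations such that, for every prime $p$ and the scalars $(0,1,p,0)$, the group
$H_n(X)$ has an element of order $p^{n+1}$.
\end{proposition}
\begin{proof}
Let $S=\{\pm e_0,\dots,\pm e_n\}$, where a product equals its leftmost factor of least
index. This is a left regular band, and its order complex is an $n$-sphere. Let
$\{0,+,-\}$ be the left regular band with identity $0$ and left zeros $\pm$. Form $B$
from $S\times\{0,+,-\}$ by identifying $(e_n,-)$ with $(-e_n,-)$; this identification
is a congruence. Write $B=S_0\sqcup S_+\sqcup S_-$ according to the second coordinate.
Elements of $S_+$ and $S_-$ are incomparable, and no element of $S_0$ lies below one of
them. The order complex $\Delta(B)$ is contractible: move $S_+$ up to $S_0$, then move
$S_0$ down to $S_-$, which has a greatest element.

Put $X=\big((S_+\cup S_-)\times\{1\}\big)\cup\big(B\times\{2\}\big)$ and
$$
(x,i)\star_l(y,j)=\begin{cases}(yx,i),&l=j,\\(y,j),&l\neq j.\end{cases}
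$$
The band identities show that $X$ is a generalized distributive lattice. The map
$\pi((x,i),l)=x$ is a simplicial map $\Delta_{\{1,2\}}\to\Delta(B)$. On the subcomplex
spanned by the vertices $((x,i),i)$ it is a homotopy equivalence, with inverse
$x\mapsto((x,2),2)$.

Identify $W=W_{\{1,2\}}$ with the subcomplex of ordinary chains spanned by the elements
$p^{\#\sigma}\sigma$, where $\#\sigma$ counts the vertices of weight $p$. Let
$\zeta\in W_n$ be the fundamental cycle of the sphere on the vertices $((x,1),1)$,
$x\in S_+$. It is an ordinary boundary, so its class in $H_n(W)$ has finite order.

Pull a fundamental cocycle of the sphere $S$ back to $S_0\cup S_+$, and extend it by zero
to a cochain $\omega$ on $\Delta(B)$. The coboundary of $\omega$ is supported on
simplices with one vertex in $S_-$ and $n+1$ vertices in $S_0$. In any
$(n+1)$-simplex mapped onto such a simplex, a vertex $v$ over $S_0$ has $\rho_v$ fixing
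the vertex over $S_-$. So $v$ has the form $((x,2),2)$ and weight $p$. Hence
$\pi^*\omega$ takes $\partial W_{n+1}$ into $p^{n+1}\Z$, while
$\pi^*\omega(\zeta)=\pm1$.

Therefore $H_n(W)$ has a summand $\Z_q$ with $p^{n+1}\mid q$. For both $q$ and $pq$ we
have $U=\{1,2\}$, so $H_n(E)$ has such a summand by Theorem~\ref{thm:main} and
Lemma~\ref{lem:beta}(ii).
\end{proof}

\subsection{Commutative spindles}

A commutative spindle need not satisfy $(x\star y)\star y=x\star y$, so
Theorem~\ref{thm:main} does not apply. We use instead a theorem of Je\v zek and Kepka
\cite{JK}, in the form recalled in the introduction of \cite{Sta}: \emph{an idempotent
magma that is distributive on both sides has a congruence whose classes satisfy
$(x\star y)\star y=x$ and whose quotient is medial}. Here \emph{medial} means that
$(x\star y)\star(u\star w)=(x\star u)\star(y\star w)$.

\begin{theorem}\label{thm:comm}
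Every commutative spindle $X$, finite or not, has trivial augmented one-term homology.
\end{theorem}
\begin{proof}
For an $M$-set $A$, let $\HH_n(A)$ be the homology of the groups $\Z[A\times X^n]$ with
the differential $\sum_{i=1}^n(-1)^id_i^\star$, where the entry from $A$ has index $0$.
We must show that $\HH_n(\mathrm{pt})=0$. We use two observations.

(a) If $f\colon A\to A'$ and $g\colon A\to X$ are equivariant, then
$u\mapsto\rho^{g(u)}f(u)$ induces zero on $\HH$. A homotopy is
$(u,x_1,\dots,x_n)\mapsto-(f(u),g(u),x_1,\dots,x_n)$.

(b) Let $\Z A_\bullet\to\Z A$ be an equivariant resolution, where the $A_j$ are
$M$-sets. Suppose an equivariant endomorphism of this resolution induces zero on
$\HH_l(A_j)$ whenever $j+l=n$. Then its $(n+1)$-st power is zero on $\HH_n(A)$. Indeed,
the spectral sequence with $E^1_{jl}=\HH_l(A_j)$ gives a filtration of $\HH_n(A)$ with
$n+1$ quotients, and the endomorphism vanishes on each of them.

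Let $Y$ be the medial quotient of $X$ given by the theorem of Je\v zek and Kepka, and
let $A'$ be a power of $Y$. Then $\rho^y$ is defined on $A'$ for $y\in Y$. Consider the
map $\Phi(u,y)=(\rho^yu,y)$ of $A'\times Y$. Resolve this set by the sets of tuples
$(u,y_0,\dots,y_j)$, where $y_0,\dots,y_j\in X$ are congruent and the faces omit one
$y_i$. The map $\Phi$ lifts to
$$
(u,y_0,\dots,y_j)\longmapsto(\rho^{y_0}u,y_0,\dots,y_j)
=\rho^{y_0}(u,y_0\star y_0,\dots,y_j\star y_0).
$$
By (a) and (b), $\Phi^r=0$ on $\HH_l$ for $l<r$. This has the following consequence.

(c) If $f\colon A\to A'$ and $g\colon A\to Y$ are equivariant, then
$u\mapsto(\rho^{g(u)})^rf(u)$ induces zero on $\HH_l$ for $l<r$, because it factors
through $\Phi^r$.

In $Y$, a balanced product of $2^e$ factors does not depend on their order. This follows
by induction on $e$ from commutativity and mediality. For $\mathbf y\in Y^{j+1}$ and
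$\nu\in\mathbb N^{j+1}$ with sum $|\nu|=2^e$, let $\mathbf y^\nu$ be the balanced product
in which $y_i$ occurs $\nu_i$ times. Then
$\mathbf y^\nu\star\mathbf y^{\nu'}=\mathbf y^{\nu+\nu'}$ if $|\nu|=|\nu'|$, and
$\mathbf y^{2\nu}=\mathbf y^\nu$.

Take the edgewise subdivision \cite{EG} of the simplex $\{\nu\geqslant0:|\nu|=2^e\}$. Its
vertices are the integer points, it is compatible with faces, and each coordinate varies
by at most $1$ on each of its simplices. Order the vertices lexicographically. Summing
over the $j$-simplices of the subdivision, with their orientation signs, we get
$$
\mathrm{Sd}(\mathbf y)=\sum\pm(\mathbf y^{\nu^0},\dots,\mathbf y^{\nu^j}).
$$
This is an equivariant endomorphism of the standard resolution
$\Z Y^{\bullet+1}\to\Z$, and it covers the identity of $\Z$.

Fix $n$ and put $r=n+1$. For $j\leqslant n$, let $\kappa$ be the coordinatewise minimum
of the vertices of one simplex of the subdivision. Then $|\kappa|\geqslant2^e-r$, and for
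$e$ large in terms of $n$,
$$
\sum_i\Big\lfloor\frac{\kappa_i}{2^r-1}\Big\rfloor\geqslant\frac{2^e-r}{2^r-1}-r
\geqslant2^{e-r}.
$$
So there is $\xi\in\mathbb N^{j+1}$ with $|\xi|=2^{e-r}$ and $(2^r-1)\xi\leqslant\kappa$.
Every vertex of the simplex can be written as $\nu=\nu'+\xi+2\xi+\dots+2^{r-1}\xi$ with
$\nu'\geqslant0$ and $|\nu'|=2^{e-r}$. Hence $\mathbf y^\nu=(\rho^{w})^r(\mathbf y^{\nu'})$
with $w=\mathbf y^\xi$. By (c), every term of $\mathrm{Sd}$ induces zero on
$\HH_l(Y^{j+1})$ for $j+l=n$. By (b), the identity of $\HH_n(\mathrm{pt})$ is nilpotent, so
this group is zero.
\end{proof}

The two assertions below are Conjectures 6.6 and 6.4 of \cite{PP}.

\begin{corollary}
Let $X$ be a commutative spindle, let $t,x\in X$ and assume $\gcd(a,b)=1$. Then
$H_n(X,t)\cong H_n(X\star x,t\star x)$ for all $n$. In particular, $H_n(L,t)=0$ for every
semi-lattice $L$ with a projector.
\end{corollary}
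\begin{proof}
We may take $t=x$. The complex $Q=E(X)/E(X\star x)$ consists of free abelian groups. The
homotopy $h_x$ descends to $Q$ and $\rho^x$ vanishes on $Q$, so $a$ annihilates $H(Q)$ by
\eqref{eq:h}. On $Q\otimes\Z_a$ the differential is $b\partial^\star$, with $b$
invertible. By Theorem~\ref{thm:comm} and Proposition~\ref{prop:tensor}, both $E(X)$ and
$E(X\star x)$ are acyclic for $\partial^\star$. Hence $Q\otimes\Z_a$ is acyclic. If $a=0$,
this says that $H(Q)=0$. If $a\neq0$, it says that $a$ acts invertibly on $H(Q)$, and
again $H(Q)=0$. The first assertion now follows from Proposition~\ref{prop:tensor}. For
the second, take $x$ to be the projector.
\end{proof}

We close with the limits of Theorem~\ref{thm:main}. Removing the identity
$(x\star_iy)\star_iy=x\star_iy$ would require, already for $k=1$, the rack homology of all
finite quandles. Absorption enters through the orthogonality of the idempotents
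$\rho^x_i$, and for $k\geqslant2$ we do not know a formula without it.

\end{document}
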